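\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\Cw}{\mathscr C^{w}(\R^d)}
\newcommand{\Bp}{\widetilde B^{\mu,p}(\R^d)}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of the Frisch-Parisi conjecture]{Weighted H\"older spaces and a short proof of the Frisch-Parisi conjecture}
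\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Frisch-Parisi conjecture, first established by Barral and Seuret. For every admissible singularity spectrum, an explicit formula defines a doubling weight with that spectrum. The functions whose local oscillations are dominated by this weight form a Banach space. On a dense open subset of this space, functions have the prescribed spectrum and satisfy the wavelet leaders multifractal formalism, on the whole spectrum and for all sufficiently smooth compactly supported wavelets at once. As a complement, we give a short derivation of the typical multifractal behavior in the Besov spaces of Barral and Seuret.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multifractal analysis describes how the regularity of a function varies from point to point. A locally bounded function $f:\R^d\to\R$ belongs to $\mathscr C^H(x)$ when $f(x+y)=P(y)+O(|y|^H)$ as $y\to0$, for some polynomial $P$ of degree at most $\lfloor H\rfloor$. Its \emph{pointwise H\"older exponent} and its \emph{singularity spectrum} are
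$$
h_f(x)=\sup\{H\ge0: f\in\mathscr C^H(x)\},\qquad \sigma_f(H)=\dim\{x\in\R^d:h_f(x)=H\},
$$
where $\dim$ is the Hausdorff dimension and $\dim\emptyset=-\infty$.

In their study of turbulence, Frisch and Parisi \cite{FP} proposed to compute $\sigma_f$ as the Legendre transform of a scaling function built from the moments of the increments of $f$. An identity of this kind is called a \emph{multifractal formalism}. Jaffard \cite{J00} asked whether, for a spectrum given in advance, such an identity holds for the \emph{typical} elements of a suitable function space, that is, on a dense $G_\delta$ set. He obtained a class of increasing spectra by using intersections of Besov spaces. The general problem is stated in \cite{BS} in the following form.

\begin{conjecture}[Frisch-Parisi conjecture]\label{conj}
Let $\mathscr S_d$ be the set of maps $\sigma:\R\to[0,d]\cup\{-\infty\}$ which are finite, concave and continuous on a compact subinterval of $(0,+\infty)$, equal $-\infty$ elsewhere, and have maximum $d$. For each $\sigma\in\mathscr S_d$ there is a Baire space of functions on $\R^d$ whose typical elements $f$ satisfy $\sigma_f=\sigma$ and obey a multifractal formalism.
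\end{conjecture}

\begin{theorem}[Barral and Seuret]\label{solution}
Conjecture \ref{conj} holds.
\end{theorem}

The proof in \cite{BS}, published in two parts \cite{BS1,BS2}, first builds almost doubling, fully supported measures with a prescribed spectrum (see \cite{Ba,BuS} for earlier prescription results). It then attaches Besov spaces $\widetilde B^{\mu,p}_q(\R^d)$ to the powers $\mu$ of these measures, characterizes them by wavelets, and analyzes a saturation function and its perturbations. In \cite{BS}, the wavelet leaders formalism is obtained on the increasing part of $\sigma$. On the decreasing part it is obtained in a weak form, along a subsequence of scales and for countably many wavelets. Prevalence and traces in these spaces have since been studied in \cite{R,RS}.

We give a much shorter proof of Theorem \ref{solution}, based on two observations.

First, no measure is needed. It is enough to prescribe the size $w_j(x)$ of the oscillations near $x$ at scale $2^{-j}$. We take $w_j=2^{-(\alpha_1+\dots+\alpha_j)}$, where $\alpha_j$ is an explicit $O(2^j)$-Lipschitz function with values in the domain of $\sigma$. There is nothing to normalize, the doubling property is automatic, and the spectrum comes from the estimate of one integral.

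Second, this weight is doubling, and not only almost doubling, so one can work in a Banach space. There, the functions whose oscillations are comparable to $w_j(x)$ at \emph{every} point and \emph{every} scale form a dense open set. Their exponents and their scaling functions are those of the weight, and no further multifractal analysis is required.

The conclusion is also stronger than in \cite{BS}: the exceptional set is nowhere dense, and the formalism holds on the whole spectrum, along all scales, for all sufficiently smooth compactly supported wavelets simultaneously.

Several ingredients are borrowed. Concatenating longer and longer blocks of digits, each of which approximates $\sigma$, is the scheme of \cite{BS}; see also \cite{Ba}. Our weights are reciprocals of admissible weight sequences in the theory of 2-microlocal spaces (see \cite{KV}), and inside a block they imitate the usual 2-microlocal weight of a set. Obtaining genericity by pushing wavelet coefficients away from zero goes back to \cite{J00}. The comparisons between oscillations, wavelet coefficients and exponents follow classical lines \cite{M,J04}, and lower bounds on oscillations were related to wavelets in \cite{CN}. No result of \cite{BS,BS1,BS2} is used in our proofs.

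\section{Statements of the main results}

\subsection{Notations and definitions}\label{notations}

We use the supremum norm $|\cdot|$ on $\R^d$, with closed balls $B(x,r)$. For $j\ge0$, $\D_j$ is the set of dyadic cubes $\la=x_\la+2^{-j}[0,1)^d$ with $x_\la\in2^{-j}\Z^d$, and $\D_j^0$ is the set of those contained in $[0,1)^d$. The cube of $\D_j$ containing $x$ is $\la_j(x)$. For a cube $Q$, $RQ$ is the closed cube with the same center and $R$ times its side. We write $X\asymp Y$ when $C^{-1}Y\le X\le CY$. Constants and error terms such as $o(j)$ never depend on the point or the cube under consideration.

The Legendre transform of $g$ is $g^*(t)=\inf_{H\in\R}(tH-g(H))$. Throughout, we fix $\sigma\in\mathscr S_d$, its domain $[a,b]$, and $H_0\in[a,b]$ such that $\sigma(H_0)=d$. We set $\tau=\sigma^*$. Since $\sigma$ is concave and upper semicontinuous, $\tau^*=\sigma$.

We use the mass distribution principle \cite[Ch.~4]{Fa}: if a probability measure gives mass at most $2^{-js+o(j)}$ to every cube of $\D_j$, then every set of full measure has dimension at least $s$.

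\smallskip

Let $\F_n$ be the set of families $\Psi=(\phi,\psi^{(1)},\dots,\psi^{(2^d-1)})$ formed by the scaling function and the wavelets of an orthonormal multiresolution analysis, all compactly supported and of class $C^n$, the wavelets being orthogonal to the polynomials of degree at most $n$. This set is not empty \cite{D,M}. Let $\Lambda_j=\{1,\dots,2^d-1\}\times\D_j$; an index $(e,\la)\in\Lambda_j$ is denoted by its cube $\la$. For $f\in L^1_{\rm loc}(\R^d)$ and $\la\in\Lambda_j$, set
$$
\psi_\la=\psi^{(e)}(2^j(\cdot-x_\la)),\qquad c_\la=2^{jd}\int f\psi_\la,\qquad f_j=\sum_{\la\in\Lambda_j}c_\la\psi_\la,
$$
and $f_{-1}=\sum_{k\in\Z^d}\langle f,\phi(\cdot-k)\rangle\phi(\cdot-k)$. Then $f=\sum_{j\ge-1}f_j$ in $L^1_{\rm loc}$, and locally uniformly when $f$ is continuous \cite[Ch.~2 and 3]{M}.

The \emph{wavelet leaders} of $f$ are the numbers $L_\la=\sup\{|c_{\la'}|:\la'\subset3\la\}$. As in \cite{J04,BS}, for $t\in\R$ and integers $R\ge1$ we define
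$$
\zeta^{R,\Psi}_{f,j}(t)=-\frac1j\log_2\sum_{\la\in\D_j,\ \la\subset R[0,1]^d,\ L_\la>0}L_\la^t,
\qquad
\zeta_f^\Psi(t)=\inf_{R}\,\liminf_{j\to\infty}\zeta^{R,\Psi}_{f,j}(t).
$$
The \emph{wavelet leaders multifractal formalism} is the identity $\sigma_f=(\zeta_f^\Psi)^*$. In its \emph{weak} version \cite[\S2.5]{BS}, the lower limit is replaced by a limit along a subsequence independent of $R$ and $t$.

\subsection{Doubling weights with prescribed multifractal behavior}

\begin{definition}
A \emph{weight} is a sequence $w=(w_j)_{j\ge0}$ of positive $\Z^d$-periodic functions such that $w_0=1$ and, for all $j,x,y$,
\begin{equation}\label{W}
2^{-b}\le\frac{w_{j+1}(x)}{w_j(x)}\le2^{-a},\qquad|\log w_j(x)-\log w_j(y)|\le C2^j|x-y|.
\end{equation}
We set $w(\la)=w_j(x_\la)$ for $\la\in\D_j$, and $h_w(x)=\liminf_{j\to\infty}-\frac1j\log_2w_j(x)$.
\end{definition}

Thus $w_i(y)\asymp w_j(x)$ whenever $|i-j|$ and $2^j|x-y|$ are bounded. This doubling property will be used without further comment.

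\begin{theorem}\label{thweight}
There is a weight $w$ with the following properties.
\begin{enumerate}
\item For every $t\in\R$, $\sum_{\la\in\D_j^0}w(\la)^t=2^{-j\tau(t)+o(j)}$.
\item For every $H\in\R$ and every non-empty open set $V\subset\R^d$, $\dim\{x\in V:h_w(x)=H\}=\sigma(H)$.
\end{enumerate}
\end{theorem}

\subsection{Weighted H\"older spaces and their typical elements}

Fix an integer $n>b$. The oscillation of $f$ near $x$ at scale $2^{-j}$ is
$$
\osc_jf(x)=\inf_{\deg P<n}\ \sup_{B(x,2^{-j})}|f-P|.
$$

\begin{definition}
Given a weight $w$, $\Cw$ is the space of continuous functions $f:\R^d\to\R$ such that
$$
\|f\|_w=\|f\|_\infty+\sup_{j\ge0,\ x\in\R^d}\frac{\osc_jf(x)}{w_j(x)}<+\infty.
$$
\end{definition}

Each map $f\mapsto\osc_jf(x)$ is a seminorm dominated by $\|f\|_\infty$, so $\Cw$ is a Banach space.

\begin{theorem}\label{thtypical}
For every weight $w$, the set
$$
\U=\Big\{f\in\Cw:\ \inf_{j\ge0,\ x\in\R^d}\frac{\osc_jf(x)}{w_j(x)}>0\Big\}
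$$
is open and dense in $\Cw$. Every $f\in\U$ satisfies:
\begin{enumerate}
\item $h_f(x)=h_w(x)$ for all $x\in\R^d$;
\item for every $\Psi\in\F_n$, $L_\la\asymp w(\la)$, with constants depending on $f$ and $\Psi$.
\end{enumerate}
\end{theorem}

\subsection{Solution to the Frisch-Parisi conjecture}

\begin{proof}[Proof of Theorem \ref{solution}]
Let $w$ be given by Theorem \ref{thweight}, and let $f$ belong to the dense open subset $\U$ of the Banach space $\Cw$. Since $h_f=h_w$, we have $\sigma_f=\sigma$, and this remains true in every non-empty open set.

Let $\Psi\in\F_n$. The box $R[0,1]^d$ contains $[0,1)^d$ and is covered by finitely many of its integer translates. As $L_\la\asymp w(\la)$ and $w$ is periodic,
$$
\lim_{j\to\infty}\zeta^{R,\Psi}_{f,j}(t)=\tau(t)\qquad\text{for all $R\ge1$ and $t\in\R$}.
$$
Hence $(\zeta_f^\Psi)^*=\tau^*=\sigma=\sigma_f$ on $\R$. The wavelet leaders formalism and its weak version both hold on the whole spectrum.
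\end{proof}

\begin{remark}
Our solution belongs to the scale of spaces introduced in \cite{BS}. Indeed, $\mu(E)=\inf(\{1\}\cup\{w_j(x):E\subset B(x,2^{-j})\})$ defines a doubling capacity with $\mu(B(x,2^{-j}))\asymp w_j(x)$. By Whitney's inequality \cite[\S3.3]{C}, oscillations may be replaced by $n$-th order differences, so $\Cw$ is the space $B^{\mu,\infty}_\infty(\R^d)$ of \cite{BS}. It lies between the H\"older-Zygmund spaces $\mathscr C^b(\R^d)$ and $\mathscr C^a(\R^d)$.
\end{remark}

\subsection{A complement on Besov spaces in multifractal environment}\label{complement}

Barral and Seuret deduce Theorem \ref{solution} from a description of the typical elements of their Fr\'echet spaces $\widetilde B^{\mu,p}_q(\R^d)$, for $1\le p,q\le\infty$. We do not need this description, but it too has a short proof, under the hypotheses below.

A \emph{Moran tree} $T$ of dimension $s$ is built from integers $0=j_1<j_2<\cdots$ with $j_{k+1}-j_k\to\infty$ and $j_{k+1}/j_k\to1$. One selects $[0,1)^d$, and then $M_k\ge1$ cubes of generation $j_{k+1}$ inside each selected cube of generation $j_k$, where $(\log_2M_k)/(j_{k+1}-j_k)\to s$. We write $T(j)$ for the set of cubes of $\D_j$ which contain a selected cube.

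\begin{definition}
An \emph{environment with spectrum $\sigma$} is a $\Z^d$-periodic family of positive numbers $\mu(\la)$, indexed by the dyadic cubes, which satisfies the following conditions, where $\mu_j(x)=\mu(\la_j(x))$.
\begin{itemize}
\item[(E1)] For each $K>0$, if $i\ge j$ and $|x-y|\le K2^{-j}$, then
$$
2^{-(i-j)b-o(i)}\le\mu_i(y)/\mu_j(x)\le2^{-(i-j)a+o(i)}.
$$
\item[(E2)] For each $t\in\R$, $\sum_{\la\in\D_j^0}\mu(\la)^t=2^{-j\tau(t)+o(j)}$.
\item[(E3)] For each $\alpha\in[a,b]$ there is a Moran tree $T_\alpha$ of dimension $\sigma(\alpha)$ such that $\mu(\la)=2^{-j\alpha+o(j)}$ for $\la\in T_\alpha(j)$.
\end{itemize}
\end{definition}

The weight constructed for Theorem \ref{thweight} is such an environment (Remark \ref{measures}). So are the capacities of the class $\mathscr E_d$ of \cite{BS}, by the properties recorded in Sections 3.4--3.7 there.

Let $1\le p\le\infty$, fix an integer $n>b+d/p$, and let $\Delta_hf=f(\cdot+h)-f$. Set $\Omega_{-1}(f)=\|f\|_p$ and, for $j\ge0$,
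$$
\Omega_j(f)=2^{jd/p}\sup_{2^{-j-1}\le\|h\|_2\le2^{-j}}\big\|\Delta_h^nf/\mu_j\big\|_p.
$$
Let $\Bp$ be the Fr\'echet space defined by the norms $\sup_{j\ge-1}2^{-\ep j}\Omega_j(f)$, $\ep>0$. Neither a factor $2^{o(j)}$ nor the replacement of the supremum over $j$ by an $\ell^q$ norm changes this space. So, when $\mu$ is an almost doubling capacity, it is the space $\widetilde B^{\mu,p}_q(\R^d)$ of \cite{BS}, for every $q$. With the convention $1/\infty=0$, put
$$
\zeta(t)=\begin{cases}(1-t/p)\,\tau\big(\frac{t}{1-t/p}\big)&\text{if }t<p,\\ at&\text{if }t\ge p.\end{cases}
$$
For $\mu\in\mathscr E_d$, the next result is due to Barral and Seuret \cite[\S\S2.4--2.5]{BS}.

\begin{theorem}\label{thbesov}
Let $\mu$ be an environment with spectrum $\sigma$.
\begin{enumerate}
\item For all $f\in\Bp$ and $\Psi\in\F_n$, one has $\zeta_f^\Psi\ge\zeta$ on $\R_+$, and $\sigma_f(H)\le(\zeta_f^\Psi)^*(H)\le\zeta^*(H)$ for $H\le\zeta'(0^+)$.
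\item A typical $f\in\Bp$ satisfies $\sigma_f=\zeta^*$, and $\zeta_f^\Psi=\zeta$ on $\R_+$ for all $\Psi\in\F_n$.
\item Given $\Psi\in\F_n$, for a typical $f\in\Bp$ there is a subsequence of generations along which $\zeta^{R,\Psi}_{f,j}(t)\to\zeta(t)$ for all $R\ge1$ and $t\in\R$.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}
Theorems \ref{thweight} and \ref{thtypical} are proved in Sections \ref{secweight} and \ref{sectypical}, which are independent of each other and complete the proof of the conjecture. Section \ref{secbesov} concerns only Theorem \ref{thbesov}.

\section{Weights with prescribed multifractal behavior}\label{secweight}

\subsection{Construction of the weight}

We cut the binary expansion of $x$ into blocks of lengths $1,2,3,\dots$. In the block of length $N$, about $2^{N\sigma(H)}$ of the $2^{Nd}$ possible words should carry the exponent $H$. We group these words into one small cube, and let the exponent return to $H_0$ away from such cubes.

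Let $\gamma(y)=a+2(b-a)\dist(y_1,\Z)$, a periodic Lipschitz map from $\R^d$ onto $[a,b]$. For $N\ge1$ and $0\le k<N$, its value at $(\frac k{2N},0,\dots,0)$ is $H_{N,k}=a+(b-a)k/N$. Let $Q_{N,k}$ be the dyadic cube which contains this point and has generation
$$
r_{N,k}=\Big\lceil\max\Big(N\Big(1-\frac{\sigma(H_{N,k})}d\Big),\ \log_2N\Big)\Big\rceil\le N.
$$
Its side is at most $1/N$, and
\begin{equation}\label{volume}
(2N)^{-d}\,2^{-N(d-\sigma(H_{N,k}))}\le\vol(Q_{N,k})\le2^{-N(d-\sigma(H_{N,k}))}.
\end{equation}
Set $F_N=\Z^d+\bigcup_kQ_{N,k}$ and, for $1\le i\le N$,
\begin{equation}\label{defA}
A_{N,i}(y)=H_0+(\gamma(y)-H_0)\big(1-2^i\dist(y,F_N)\big)_+.
\end{equation}
This function is periodic and $C2^i$-Lipschitz, with $C$ independent of $N$. It takes values in $[a,b]$, being a convex combination of $H_0$ and $\gamma(y)$.

Let $J_N=N(N-1)/2$. Every $j\ge1$ is uniquely written $j=J_N+i$ with $1\le i\le N$. Define
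\begin{equation}\label{defw}
\alpha_j(x)=A_{N,i}(2^{J_N}x),\qquad w_j=2^{-(\alpha_1+\dots+\alpha_j)}.
\end{equation}
Since $\alpha_j$ takes values in $[a,b]$ and is $C2^j$-Lipschitz, \eqref{W} holds and $w$ is a weight.

\subsection{The scaling function of $w$}

The contribution of the $N$-th block is $G_N=\sum_{i=1}^NA_{N,i}$.

\begin{lemma}\label{block}
For every $t\in\R$, $\displaystyle\int_{[0,1)^d}2^{-tG_N(y)}\,dy=2^{-N(d+\tau(t))+o(N)}$.
\end{lemma}

\begin{proof}
Choose $H\in[a,b]$ with $tH-\sigma(H)=\tau(t)$, and $k_N$ with $H_{N,k_N}\to H$. On $Q_{N,k_N}$ we have $G_N=N\gamma=NH+o(N)$. The lower bound follows from \eqref{volume} and the continuity of $\sigma$.

For the upper bound, attach to $y$ the largest $\ell\in\{0,\dots,N\}$ such that $\dist(y,F_N)\le2^{-\ell}$, and an index $k$ such that $\dist(y,\Z^d+Q_{N,k})\le2^{-\ell}$. By \eqref{defA}, $A_{N,i}(y)=H_0$ for $i>\ell$, and $A_{N,i}(y)=\gamma(y)+O(2^{i-\ell})$ for $i\le\ell$. Also, $\gamma(y)=H_{N,k}+O(2^{-\ell}+1/N)$. Therefore
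$$
G_N(y)=\ell H_{N,k}+(N-\ell)H_0+O(1).
$$
By \eqref{volume}, and since $0\le\sigma\le d$ on $[a,b]$, the points of $[0,1)^d$ attached to $(k,\ell)$ occupy a volume at most
$$
3^d\max\big(\vol(Q_{N,k}),2^{-\ell d}\big)\le3^d\,2^{-\ell(d-\sigma(H_{N,k}))}.
$$
As $\sigma(H_0)=d$, their contribution to the integral is at most
$$
C\,2^{-\ell(d+tH_{N,k}-\sigma(H_{N,k}))}\,2^{-(N-\ell)(d+tH_0-\sigma(H_0))}\le C\,2^{-N(d+\tau(t))}.
$$
There are only $N(N+1)$ pairs $(k,\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thweight}(1)]
On a cube $\la\in\D_{J_N}$ we have $w_{J_{N+1}}(x)\asymp w(\la)2^{-G_N(2^{J_N}x)}$. So Lemma \ref{block} gives
\begin{equation}\label{step}
\sum_{\la'\in\D_{J_{N+1}},\ \la'\subset\la}w(\la')^t\asymp2^{dJ_{N+1}}\int_\la w_{J_{N+1}}^t=w(\la)^t\,2^{-N\tau(t)+o(N)}.
\end{equation}
Iterating proves the claim for $j=J_N$. Passing from $J_N$ to $j\in[J_N,J_{N+1})$ changes the sum by a factor $2^{O(N)}$, and $N=O(\sqrt j)$.
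\end{proof}

\subsection{The singularity spectrum of $w$}

The upper bound is the usual covering argument.

\begin{lemma}\label{cover}
Let $\J$ be an infinite set of generations, and let $v_\la\ge0$ satisfy $\sum_{\la\in\D^0_j}v_\la\le2^{-jz+o(j)}$ for $j\in\J$. Let $E$ be the set of $x\in[0,1)^d$ such that, for every $\ep>0$, $v_{\la_j(x)}\ge2^{-j(y+\ep)}$ for infinitely many $j\in\J$. Then $\dim E\le y-z$, and $E$ is empty if $y<z$.
\end{lemma}

\begin{proof}
For large $j\in\J$, at most $2^{j(y-z+2\ep)}$ cubes of $\D_j^0$ satisfy $v_\la\ge2^{-j(y+\ep)}$. If $y<z$ and $\ep$ is small, there are none. Otherwise, for every $J$, these cubes with $j\ge J$ cover $E$, so $\mathcal H^{y-z+3\ep}(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thweight}(2)]
Translating $x$ by a dyadic vector changes only finitely many of the $\alpha_j(x)$, so it preserves $h_w(x)$. Hence a level set of $h_w$ has the same dimension in every set with non-empty interior, and we may work in $[0,1)^d$.

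If $h_w(x)=H$, then $-\frac1j\log_2w(\la_j(x))\to H$ along a subsequence. For any $t\in\R$, Lemma \ref{cover} with $v_\la=w(\la)^t$ bounds the dimension of the level set by $tH-\tau(t)$. The infimum over $t$ is $\sigma(H)$.

Conversely, let $H\in[a,b]$, choose $k_N$ with $H_{N,k_N}\to H$, and set
$$
K_H=\{x\in[0,1)^d:\ 2^{J_N}x\in\Z^d+Q_{N,k_N}\text{ for all }N\ge1\}.
$$
By \eqref{defA} and \eqref{defw}, $\alpha_j\to H$ uniformly on $K_H$, so $h_w=H$ there. Write $x=\sum_{j\ge1}2^{-j}x_j$ with digits $x_j\in\{0,1\}^d$. Membership in $K_H$ prescribes the first $r_{N,k_N}$ digits of the $N$-th block and leaves the others free. (For $N\ge2$ the first digit of the block is $0$, so every choice of the free digits gives a proper binary expansion.) Since $r_{N,k_N}/N\to1-\sigma(H)/d$, there are $j\sigma(H)/d+o(j)$ free digits among the first $j$. Choosing them independently and uniformly defines a probability measure on $K_H$ which gives mass at most $2^{-j\sigma(H)+o(j)}$ to every cube of $\D_j$. Hence $\dim K_H\ge\sigma(H)$.
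\end{proof}

\begin{remark}\label{measures}
The following two facts are not needed for Theorem \ref{solution}.

(1) The cubes of generations $J_N$ which meet $K_\alpha$ form a Moran tree as in (E3). So $(w(\la))$ is an environment with spectrum $\sigma$.

(2) One can also recover measures. Let $t_0>0$ be the zero of $\tau$. Give mass $1$ to each unit cube, and share the mass of each cube of generation $J_N$ among its subcubes $\la'$ of generation $J_{N+1}$ in proportion to $w(\la')^{t_0}$. By \eqref{step}, a cube $\la\in\D_j$ is allotted the mass $w(\la)^{t_0}2^{o(j)}$. For the limit measure $\nu$, $\nu(\la)$ lies between the mass allotted to an interior subcube of generation $j+2$ and the mass allotted to $\la$ and its neighbors. Thus $\nu(\la)=w(\la)^{t_0}2^{o(j)}$. So $\nu$ is periodic, fully supported and almost doubling, and $\nu^{1/t_0}$ is an environment with spectrum $\sigma$.
\end{remark}

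\section{Typical multifractal behavior in $\Cw$}\label{sectypical}

We prove Theorem \ref{thtypical}. Here $w$ is any weight and $\Psi$ is any element of $\F_n$. Fix an integer $\kappa\ge1$ such that $\psi_\la$ is supported in $B(x,2^{\kappa-i})$ whenever $x\in\la\in\Lambda_i$, and set $\eta=\min(a,n-b)>0$.

\subsection{Oscillations and wavelet coefficients}

\begin{lemma}\label{wavelets}
\begin{enumerate}
\item If $f\in\Cw$, then $|c_\la|\le C\osc_jf(x)$ whenever $x\in\la\in\Lambda_{j+\kappa}$. Moreover, $|c_\la|\le C\|f\|_w\,w(\la)$ for all $\la$.
\item If $g_i=\sum_{\la\in\Lambda_i}e_\la\psi_\la$ with $|e_\la|\le w(\la)$, then $\osc_jg_i(x)\le C2^{-\eta|i-j|}w_j(x)$ for all $j$ and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The wavelet $\psi_\la$ is supported in $B(x,2^{-j})$, and subtracting from $f$ a polynomial of degree less than $n$ does not change $c_\la$. This gives the first bound, and the second one for generations at least $\kappa$. For the other generations, use $|c_\la|\le C\|f\|_\infty$.

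(2) The supports of the wavelets of a given generation have bounded overlap. If $i\le j$, the derivatives of order $n$ of $g_i$ are $O(2^{in}w_i(x))$ on $B(x,2^{-j})$. By Taylor's formula,
$$
\osc_jg_i(x)\le C2^{-(j-i)n}w_i(x)\le C2^{-(j-i)(n-b)}w_j(x).
$$
If $i>j$, then $|g_i(y)|\le Cw_i(y)\le C2^{-(i-j)a}w_j(x)$ for all $y\in B(x,2^{-j})$.
\end{proof}

\subsection{The set $\U$ is open and dense}

It is open because $|\osc_jf(x)-\osc_jg(x)|\le\|f-g\|_w\,w_j(x)$.

Given $f\in\Cw$, choose signs $\theta_\la=\pm1$ with $\theta_\la c_\la\ge0$, and set
$$
g=\sum_{i\ge0}\sum_{\la\in\Lambda_i}\theta_\la w(\la)\psi_\la.
$$
The series converges uniformly, and $g\in\Cw$ by Lemma \ref{wavelets}(2). For $\ep>0$, the wavelet coefficients of $f+\ep g$ have modulus at least $\ep w(\la)$. Lemma \ref{wavelets}(1), applied to $\la_{j+\kappa}(x)$, gives $\osc_j(f+\ep g)(x)\ge C^{-1}\ep w_j(x)$. So $f+\ep g\in\U$ for every $\ep>0$, and $\U$ is dense.

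\subsection{Pointwise H\"older exponents}

Let $f\in\U$ and $x\in\R^d$. If $f\in\mathscr C^H(x)$ with $H<n$, then $w_j(x)\le C\osc_jf(x)=O(2^{-jH})$, so $H\le h_w(x)$. Since $h_w(x)\le b<n$, this proves $h_f(x)\le h_w(x)$.

Conversely, let $H\in(0,h_w(x))$ be a non-integer. There are polynomials $P_j(y)=\sum_{|\beta|<n}p_{j,\beta}y^\beta$, where $|\beta|$ is the length of the multi-index $\beta$, such that $f(x+y)-P_j(y)=O(2^{-jH})$ for $|y|\le2^{-j}$. In this paragraph the implied constants may depend on $x$. All norms on the polynomials of degree less than $n$ are equivalent, so after rescaling we get $p_{j+1,\beta}-p_{j,\beta}=O(2^{j(|\beta|-H)})$. Set $p_\beta=\lim_jp_{j,\beta}$ if $|\beta|<H$, and $p_\beta=0$ otherwise. In both cases, summing a geometric series gives $p_{j,\beta}-p_\beta=O(2^{j(|\beta|-H)})$. Hence $f(x+y)-\sum_\beta p_\beta y^\beta=O(2^{-jH})$ for $|y|\le2^{-j}$, that is, $f\in\mathscr C^H(x)$. Thus $h_f(x)=h_w(x)$.

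\subsection{Wavelet leaders}

Let $f\in\U$ and $\la\in\D_m$. A dyadic cube $\la'\subset3\la$ has generation at least $m-1$, so $w(\la')\le Cw(\la)$. By Lemma \ref{wavelets}(1), $L_\la\le Cw(\la)$.

For the lower bound, Lemma \ref{wavelets} gives $\osc_jf_i(x)\le C2^{-\eta|i-j|}w_j(x)$ for all $i\ge0$. This also holds for $i=-1$, since $f_{-1}$ has bounded derivatives of order $n$ and $w_j\ge2^{-jb}$. As $f=\sum_if_i$ belongs to $\U$, there are $\delta>0$ and an integer $M$ such that
$$
\sum_{i:\,|i-j|\le M}\osc_jf_i(x)\ge\delta\,w_j(x)\qquad\text{for all $j$ and $x$}.
$$
Take $x=x_\la$ and $j=m+\kappa+M+1$, so that $w_j(x)\asymp w(\la)$. We find $i\ge m+\kappa+1$ and $y\in B(x,2^{-j})$ with $|f_i(y)|\ge C^{-1}w(\la)$. By bounded overlap, some $\la'\in\Lambda_i$ satisfies $\psi_{\la'}(y)\ne0$ and $|c_{\la'}|\ge C^{-1}w(\la)$. Every point of $\la'$ is within distance $2^{\kappa-i}+2^{-j}\le2^{-m}$ of $x_\la$. So $\la'\subset3\la$ and $L_\la\ge C^{-1}w(\la)$.

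This completes the proof of Theorem \ref{thtypical}, and hence that of Theorem \ref{solution}. \qed

\section{Typical multifractal behavior in $\Bp$}\label{secbesov}

We prove Theorem \ref{thbesov}, with the notations of Section \ref{complement}. Two more classical results are used. The first is the averaged Whitney inequality \cite[\S3.3]{C}: for $f\in L^1_{\rm loc}(\R^d)$ and a cube $Q$ of side $r$,
\begin{equation}\label{whitney}
\inf_{\deg P<n}\int_Q|f-P|\le Cr^{-d}\int_{|h|\le r}\int_Q|\Delta_h^nf(x)|\,dx\,dh.
\end{equation}
The second is Jaffard's formula \cite[Corollary 1]{J04}: if $f$ is uniformly H\"older and $\Psi\in\F_n$, then
\begin{equation}\label{jaffard}
h_f(x)=\liminf_{j\to\infty}-\tfrac1j\log_2L_{\la_j(x)}\quad\text{whenever either side is less than $n$}.
\end{equation}

\subsection{Wavelet characterization}

Fix $\Psi\in\F_n$. Set $W_{-1}(f)=\|f\|_p$ and $W_j(f)=\|(c_\la/\mu(\la))_{\la\in\Lambda_j}\|_{\ell^p}$ for $j\ge0$.

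\begin{lemma}\label{charac}
The norms $\sup_{j\ge-1}2^{-\ep j}W_j(f)$, $\ep>0$, define the space $\Bp$ and its topology.
\end{lemma}

\begin{proof}
Let $\eta=\min(a,n-b-d/p)$. It suffices to prove, uniformly in $f\in L^p$, that
\begin{equation}\label{convolution}
\Omega_j(f)\le\sum_{i\ge-1}2^{-\eta|i-j|+o(i+j)}\,W_i(f),
\end{equation}
together with the same inequality with $\Omega$ and $W$ exchanged.

Let $|h|\le2^{-j}$ and $\la\in\Lambda_i$. If $i\le j$, then $|\Delta_h^n\psi_\la|\le C2^{-(j-i)n}$. These functions are supported in cubes of side $C2^{-i}$ with bounded overlap, on which $\mu(\la)/\mu_j\le2^{(j-i)b+o(j)}$ by (E1). Hence $\Omega_j(f_i)\le2^{-(j-i)(n-b-d/p)+o(j)}W_i(f)$, and the same argument applies to $i=-1$. If $i>j$, then $\Delta_h^nf_i$ is a combination of the translates $f_i(\cdot+kh)$, $0\le k\le n$, and $\mu(\la)/\mu_j\le2^{-(i-j)a+o(i)}$ on the support of $\psi_\la(\cdot+kh)$. Hence $\Omega_j(f_i)\le2^{-(i-j)a+o(i)}W_i(f)$. Summing over $i$ gives \eqref{convolution}.

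Conversely, for $\la\in\Lambda_j$, bound $c_\la$ by using the vanishing moments and \eqref{whitney} on a cube of side $C2^{-j}$ containing the support of $\psi_\la$. By (E1) and the inequalities of H\"older and Minkowski,
$$
W_j(f)\le2^{o(j)}\sup_{0<|h|\le C2^{-j}}2^{jd/p}\|\Delta_h^nf/\mu_j\|_p.
$$
For large $j$, each such $h$ satisfies $2^{-i-1}\le\|h\|_2\le2^{-i}$ for some $i\ge j-O(1)$. By (E1), the corresponding term is at most $2^{-|i-j|a+o(i+j)}\Omega_i(f)$. For the remaining $j$, $W_j(f)\le C\|f\|_p$.
\end{proof}

In particular, the elements of $\Bp$ satisfy $|c_\la|\le2^{-ja+o(j)}$ for $\la\in\Lambda_j$. So they are uniformly H\"older, and \eqref{jaffard} applies to them.

\subsection{Bounds valid for all functions}

Let $f\in\Bp$. If $\la\in\D_j$ and $\la'\subset3\la$ has generation $i$, then $\mu(\la')\le2^{-(i-j)a+o(i)}\mu(\la)$. Each $\la'$ lies in $3\la$ for a bounded number of $\la\in\D_j$. Therefore
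\begin{equation}\label{leaderlp}
\big\|(L_\la/\mu(\la))_{\la\in\D_j}\big\|_{\ell^p}\le\sum_{i\ge j-1}2^{-(i-j)a+o(i)}W_i(f)\le2^{o(j)}.
\end{equation}
Below, $\sum_\la$ runs over the cubes of $\D_j$ contained in a fixed box $R[0,1]^d$. For $0\le t<p$, H\"older's inequality and (E2) give
$$
\sum_\la L_\la^t\le2^{o(j)}\Big(\sum_\la\mu(\la)^{\frac t{1-t/p}}\Big)^{1-t/p}=2^{-j\zeta(t)+o(j)}.
$$
For $t\ge p$, the sum is at most $2^{o(j)}\max_\la\mu(\la)^t\le2^{-jat+o(j)}$. Hence $\zeta_f^\Psi\ge\zeta$ on $\R_+$. By \eqref{jaffard} and Lemma \ref{cover}, applied in each unit cube to the $t$-th powers of the nonzero leaders,
\begin{equation}\label{allf}
\sigma_f(H)\le(\zeta_f^\Psi)^*(H)\le\inf_{t\ge0}\,(tH-\zeta(t))\qquad\text{for }H<n.
\end{equation}

To identify $\zeta^*$, consider the compact convex set $\Gamma=\{(\alpha,s):a\le\alpha\le b,\ 0\le s\le\sigma(\alpha)\}$. Minimizing first over $s$, and then using Legendre duality, we get
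\begin{equation}\label{shear}
\zeta(t)=\min_{(\alpha,s)\in\Gamma}\big(t(\alpha+s/p)-s\big),\qquad\zeta^*(H)=\max\{s:(H-s/p,s)\in\Gamma\},
\end{equation}
with $\max\emptyset=-\infty$. Thus $\zeta$ is concave and $\zeta'(0^+)\le b+d/p<n$. For $H\le\zeta'(0^+)$, the infimum in \eqref{allf} equals $\zeta^*(H)$. This proves Theorem \ref{thbesov}(1).

\subsection{A dense $G_\delta$ set}

For $\la\in\D_j$, $j\ge1$, let $\alpha_\la$ be the point of $[a,b]$ nearest to $-\frac1j\log_2\mu(\la)$. By (E1), $\mu(\la)=2^{-j\alpha_\la+o(j)}$. Given $\ep>0$, the equality $\sigma=\tau^*$ and compactness provide a finite set $I\subset\R$ such that $\sigma(\alpha)\ge\min_{t\in I}(t\alpha-\tau(t))-\ep$ on $[a,b]$. Then $2^{-j\sigma(\alpha_\la)}\le2^{\ep j+o(j)}\sum_{t\in I}2^{j\tau(t)}\mu(\la)^t$. As $\ep$ is arbitrary, (E2) yields
\begin{equation}\label{entropy}
\sum_{\la\in\D_j^0}2^{-j\sigma(\alpha_\la)}\le2^{o(j)}.
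\end{equation}

Write $T_{\alpha,\sigma(\alpha)}=T_\alpha$. For $0\le s<\sigma(a)$, define $T_{a,s}$ by keeping, at each step of the construction of $T_a$, only the first $\lceil M_k^{s/\sigma(a)}\rceil$ of the $M_k$ selected subcubes, in lexicographic order. This is a Moran tree of dimension $s$, and it increases with $s$. So we can give the cubes of $\D_j^0$ ranks $1,\dots,2^{jd}$ in such a way that every $T_{a,s}(j)$ is an initial segment. Set
$$
u(\la)=2^{-j\sigma(\alpha_\la)}+\frac1{\operatorname{rank}(\la)}\qquad(\la\in\D_j^0),
$$
and extend $u$ periodically. By \eqref{entropy}, $\sum_{\la\in\D_j^0}u(\la)\le2^{o(j)}$. Since $\sigma$ is continuous and $\#T_{a,s}(j)=2^{js+o(j)}$, each of the trees just defined satisfies
\begin{equation}\label{ontree}
u(\la)\ge2^{-js-o(j)}\qquad\text{for }\la\in T_{\alpha,s}(j).
\end{equation}

Let $O_j$ be the open set of those $f\in\Bp$ such that $|c_\la|>\mu(\la)u(\la)^{1/p}$ for all $\la\in\Lambda_j$ with $\la\subset[-j,j]^d$. Any $f$ is moved into $O_j$ by adding the sum of the functions $\pm2\mu(\la)u(\la)^{1/p}\psi_\la$ over these $\la$, with suitable signs. This sum has $W_j\le2^{o(j)}$, $W_{-1}\le2^{-ja+o(j)}$, and $W_i=0$ for all other $i$. By Lemma \ref{charac}, it tends to $0$ in $\Bp$ as $j\to\infty$. Hence $\mathcal G=\bigcap_J\bigcup_{j\ge J}O_j$ is a dense $G_\delta$ set.

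\subsection{Proof of Theorem \ref{thbesov}(2) and (3)}

Fix $f\in\mathcal G$, and let $\J=\{j:f\in O_j\}$.

\smallskip
\noindent\textbf{Upper bounds.}
For large $j\in\J$, we have $L_\la\ge2^{-j(\alpha_\la+\sigma(\alpha_\la)/p)-o(j)}$ in any fixed box. So $h_f\le b+d/p<n$ everywhere, by \eqref{jaffard}. For $t\le0$ and $j\in\J$, \eqref{shear} and \eqref{entropy} give
\begin{equation}\label{negative}
\sum_\la L_\la^t\le2^{-j\zeta(t)+o(j)}\sum_\la2^{-j\sigma(\alpha_\la)}\le2^{-j\zeta(t)+o(j)}.
\end{equation}
If $h_f(x)=H$ and $\ep>0$, then $L_{\la_j(x)}\le2^{-j(H-\ep)}$ for all large $j$, in particular for those in $\J$. Lemma \ref{cover} then gives $\sigma_f(H)\le tH-\zeta(t)$ for $t\le0$. Together with \eqref{allf}, this proves $\sigma_f\le\zeta^*$.

\smallskip
\noindent\textbf{Lower bounds.}
Let $H$ be such that $s=\zeta^*(H)$ is finite, and put $\alpha=H-s/p$. Then $s=\sigma(\alpha)$ or $\alpha=a$, since otherwise $s$ could be increased in \eqref{shear}. So the tree $T=T_{\alpha,s}$ is defined. The uniform probability on its branches gives mass $2^{-js+o(j)}$ to each cube of $T(j)$. By (E3) and \eqref{ontree},
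\begin{equation}\label{large}
L_\la\ge2^{-jH-o(j)}\qquad\text{for $j\in\J$ and $\la\in T(j)$}.
\end{equation}

Given $\ep>0$, call $\la\in T(j)$ \emph{bad} if $L_\la>2^{-j(H-\ep)}$. A bad cube satisfies $L_\la/\mu(\la)\ge2^{-j(s/p-\ep)-o(j)}$. By \eqref{leaderlp}, there are at most $2^{j(s-p\ep)+o(j)}$ bad cubes if $p<\infty$, and none for large $j$ if $p=\infty$. Their total mass is summable in $j$. By the Borel-Cantelli lemma and \eqref{large}, almost every branch $(\la_j)$ satisfies $\liminf_j-\frac1j\log_2L_{\la_j}=H$.

Let $x$ be the limit point of such a branch. Then $3\la_{j+1}\subset B(x,2^{-j})\subset3\la_j$, and the same inclusions hold for the cubes $\la_j(x)$. So $h_f(x)=H$ by \eqref{jaffard}. The mass distribution principle, applied to the law of $x$, gives $\sigma_f(H)\ge s$. Hence $\sigma_f=\zeta^*$. For an arbitrary $\Psi'\in\F_n$, the first inequality in \eqref{allf} now yields $\zeta_f^{\Psi'}\le\sigma_f^*=\zeta$. With part (1), this proves part (2).

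Finally, given $t\in\R$, choose $H$ so that $tH-\zeta^*(H)=\zeta(t)$. For large $j\in\J$, at least half of the $2^{js+o(j)}$ cubes of $T(j)$ are not bad. By \eqref{large},
$$
\sum_\la L_\la^t\ge2^{j(s-tH-|t|\ep)-o(j)}=2^{-j(\zeta(t)+|t|\ep)-o(j)}.
$$
The matching upper bound is part (1) for $t\ge0$, and \eqref{negative} for $t\le0$. So $\zeta^{R,\Psi}_{f,j}(t)\to\zeta(t)$ along $\J$, which proves part (3). \qed

\end{document}
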